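\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Op}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Between rooted trees and multi-indices]{Prime ideals of rooted trees and the Hopf algebras between trees and multi-indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, up to solvable ideals, all the quotients of the space of decorated rooted trees that are compatible with grafting, substitution and the multi-index grading. Apart from the trees themselves, the prime quotients come from vector fields on a finite-dimensional superspace or from affine vector fields. Every other quotient is a solvable extension of a subdirect product of finitely many prime ones. This extends Kemer's structure theory of associative polynomial identities from ladders to arbitrary trees. As a consequence, multi-indices are the only prime quotient that can be obtained by identifying distinct trees with each other.
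\end{abstract}
\maketitle

{\bf Keywords:} Multi-indices, rooted trees, pre-Lie algebra, Hopf algebra, polynomial identity.

{\bf MSC classification:} 05C05, 16R10, 16T30, 17A30, 17D25.

\section{Introduction}\label{sect:intro}
Rooted trees index the terms of B-series and of branched rough paths. For a scalar equation many trees give the same term, and the multi-indices of P.~Linares, F.~Otto and M.~Tempelmayr \cite{LOT23} are enough. Z.~Zhu, X.~Gao and D.~Manchon \cite{ZGM} studied this compression through the fertility map $\Phi$ from the free pre-Lie algebra onto the free Novikov algebra. Its transpose embeds the Hopf algebra $\mathcal H_{\mathrm{LOT}}$ of multi-indices into the Butcher--Connes--Kreimer Hopf algebra $\mathcal H_{\mathrm{BCK}}$, and it also respects extraction-contraction. Which other compressions of the tree calculus exist?\\

A compression is given by the space of relations that it imposes on trees. For composition and substitution of series to survive, this space must be a T-ideal of the free pre-Lie algebra. For each term to keep a well-defined multi-index, it must be homogeneous with respect to the fibres of $\Phi$. We develop the structure theory of these ideals in characteristic zero, with no assumption that they come from a class of equations. Substitution defines a product of ideals, and hence notions of prime and solvable ideals. There are three main results.
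\begin{itemize}
\item A nonzero prime ideal consists of the identities either of all vector fields on a superspace $\K^{p|q}$, or of affine vector fields with coefficients in a verbally prime associative algebra (Theorem \ref{classification}). The prime Hopf algebras between $\mathcal H_{\mathrm{LOT}}$ and $\mathcal H_{\mathrm{BCK}}$, other than $\mathcal H_{\mathrm{BCK}}$, are therefore indexed by the superdimensions $(p|q)$ with $p\ge1$.
\item Every proper ideal has finitely many minimal primes, and their intersection is solvable modulo the ideal (Theorem \ref{structure}). Consider for instance a graded pre-Lie algebra of polynomial vector fields, in any dimension, containing the constant fields. A single nontrivial identity forces it to be a finite iterated extension of associative algebras and of algebras satisfying the identities of a finite superdimension (Corollary \ref{cascade}).
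\item Up to a solvable ideal, there are only two ways to identify trees with each other: pass to multi-indices, or do so except on ladders. Only the first is prime (Theorem \ref{congruence}). Homogeneity is not assumed here, but proved.
\end{itemize}

Section \ref{sect:ideals} sets up the language, in terms of trees with free edges. The prime ideals are introduced in Section \ref{sect:primes}. In Section \ref{sect:pi} we extract an associative polynomial identity from any relation between trees. This provides scalars and linear forms inside the tree calculus, with which we complete the classification in Section \ref{sect:scalars}. Section \ref{sect:radical} deals with the radical, and Section \ref{sect:index} with combinatorial index sets.\\

The closest earlier work is that of Y.~Bruned and P.~Laubie \cite{BL25}. They raised the question of index sets between trees and multi-indices, and showed that none encodes the elementary differentials of a fixed dimension $d\ge2$ compatibly with both. For that family of ideals, the results of Section \ref{sect:index} are essentially theirs. Identities of vector fields in dimension $d$ were studied in \cite{D98,KU15}, and the T-ideals containing $\ker\Phi$ in \cite{DIU}. Our model is A.~Kemer's theory \cite{K91}, which corresponds to ladders and which we use as an input. We also borrow Martindale's way of shortening an identity \cite{M69}, McCoy's argument on zero divisors \cite{McC42}, and Razmyslov's idea of encoding identities by permutations \cite{R85}. Lemma \ref{hook} is a form of the known description of the prime ideals of $\K S_\infty$; see \cite{FL76}, and \cite{DM19} for wheeled PROPs.\\

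We do not treat non-homogeneous T-ideals, nor the edge-decorated trees of regularity structures. We also leave open whether every homogeneous T-ideal is finitely generated as such.

\section{Ideals of rooted trees}\label{sect:ideals}
\subsection{Reminder on trees and multi-indices}
Let $\K$ be a field of characteristic zero and $A$ a countably infinite set of letters. The span $\PL$ of $A$-decorated rooted trees, with the grafting product $s\to t$, is the free pre-Lie algebra on $A$ \cite{CL01}. Roots are drawn at the bottom. The \textsl{multi-index} of a tree is the monomial
\[\Phi(t)=\prod_{v}x^{d(v)}_{f(v)-1},\]
where $d(v)$ is the letter of the vertex $v$ and $f(v)$ its number of children. The map $\Phi$ is the canonical surjection onto the free Novikov algebra \cite{DL02,ZGM}. An element of $\PL$ is \textsl{homogeneous} if all its trees have the same multi-index. It is \textsl{multilinear} if, moreover, no letter occurs twice in these trees.

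\begin{defn}
A T-ideal is a two-sided ideal of $\PL$ stable under all endomorphisms. It is homogeneous if it is spanned by homogeneous elements. From now on, an \emph{ideal} of $\PL$ means a homogeneous T-ideal.
\end{defn}

For an ideal $I$, the graded dual $\mathcal H_I$ of the enveloping algebra of $\PL/I$ is the Hopf subalgebra of $\mathcal H_{\mathrm{BCK}}$ generated by $I^\perp$. It is the copy of $\mathcal H_{\mathrm{LOT}}$ when $I=\ker\Phi$, and it contains this copy exactly when $I\subseteq\ker\Phi$. Stability under endomorphisms makes the substitution of B-series, which is dual to extraction-contraction \cite{CEM11}, well defined modulo $I$.

\subsection{Free edges and substitutions}
A \textsl{symbol} of arity $k$ is a pair $(a,k)\in A\times\mathbb N$. We regard a vertex with letter $a$ and $k$ children as this symbol, applied as a symmetric operation to the $k$ subtrees above it. Symbols of arity $0$ are called \textsl{constants}. The letters $l$, $z$ and $b$ will denote symbols of arity $0$, $1$ and $2$ respectively.

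Let $\Op(k)$ be the span of the trees with at least one vertex and with $k$ numbered free edges. Free edges count in the arity of their vertex. Thus $\Op(0)=\PL$, and an element $g\in\Op(k)$ is an operation $g(s_1,\dots,s_k)$ on $\PL$. The elements of the associative algebra $C=\Op(1)$ are called \textsl{contexts}. We write $cs$ for $c(s)$, and put $C^+=\K1\oplus C$.

A \textsl{substitution} $\theta$ assigns to every symbol $\omega$ of arity $k$ an $S_k$-invariant element $\theta(\omega)\in\Op(k)$. It acts on all the spaces $\Op(k)$, and $\theta(g)$ is called an \textsl{instance} of $g$.

\begin{lem}\label{ideal}
A subspace $I\subseteq\PL$ is an ideal if and only if it is stable under substitutions and $CI\subseteq I$. It is then spanned by instances of its multilinear elements.
\end{lem}
\begin{proof}
Suppose that $I$ has both stability properties. Rescaling the symbols shows that it is spanned by homogeneous elements. For $t\in I$, the product $t\to s$ lies in $Ct$. The product $s\to t$ is the coefficient of $\epsilon$ in the image of $t$ under
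\[(a,k)\mapsto(a,k)+\epsilon\,(a,k+1)(s,\cdot,\dots,\cdot).\]
Finally, the endomorphism $a\mapsto g_a$ is the substitution which sends $(a,k)$ to the sum of all the ways of attaching $k$ numbered free edges to $g_a$ \cite{CL01}. Hence $I$ is an ideal.

Conversely, let $I$ be an ideal. By polarisation, it is spanned by the images of its multilinear elements under renamings of letters. It is therefore enough to show that $\theta(f)\in I$ when $f\in I$ is multilinear and each $\theta(\omega)$ is the symmetrisation of a tree $s_\omega$, all the letters of these trees being distinct. Send the letter of $\omega$ to $s_\omega$ deprived of its free edges. Then $\theta(f)$ is a multiple of one homogeneous component of the image of $f$, so it lies in $I$. For $c\in C$ and a new constant $l$, the element $cl$ is a pre-Lie polynomial linear in $l$. Replacing $l$ by $f$ gives $cf\in I$.
\end{proof}

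The ideal $\langle F\rangle$ generated by a set $F$ is thus spanned by the elements $c\,\theta(f)$ with $c\in C^+$ and $f\in F$. Finite generation is always meant in this sense. We let $I(k)$ be the set of those $g\in\Op(k)$ whose values all lie in $I$. This can be tested on $k$ new distinct constants, so that $(I+J)(k)=I(k)+J(k)$ by homogeneity. Congruence modulo $I$, or modulo $I(k)$, is written $\equiv$.

\subsection{The substitution product}
We say that $\theta$ \textsl{takes values in} an ideal $J$ if $\theta(\omega)\in J(k)$ for every symbol $\omega$ of arity $k$.

\begin{defn}
The product $I\bullet J$ is the ideal generated by the elements $\theta(f)$, where $f\in I$ and $\theta$ takes values in $J$. We put $I^{[0]}=I$ and $I^{[m+1]}=I^{[m]}\bullet I^{[m]}$. An ideal $J$ is \emph{solvable modulo} $I$ if $J^{[m]}\subseteq I$ for some $m$. An ideal $P\ne\PL$ is \emph{prime} if $I\bullet J\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$.
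\end{defn}

\begin{lem}\label{product}
\begin{enumerate}
\item[(i)] We have $I\bullet J\subseteq I\cap J$. The ideal $\langle F\rangle\bullet J$ is generated by the elements $\theta(f)$ with $f\in F$ and $\theta$ taking values in $J$.
\item[(ii)] For any ideal $I'$ we have $(I'+I)\bullet(I'+J)\subseteq I'+I\bullet J$.
\item[(iii)] If $I$ and $J$ are finitely generated, so is $I\bullet J$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), note that $\theta(c\,\eta(f))=\theta(c)\,(\theta\eta)(f)$, and that $\theta\eta$ takes values in $J$ whenever $\theta$ does. Assertion (ii) follows from $(I'+J)(k)=I'(k)+J(k)$.

For (iii), choose finite multilinear generating sets $F$ of $I$ and $F'$ of $J$. We may assume $J\ne\PL$. Every tree with free edges is an instance of a \textsl{reduced} one. To obtain it, absorb each branch without free edges into the vertex that carries it, merge adjacent unary vertices, and give new distinct symbols to the resulting vertices. A tree without free edges reduces to one constant. Up to renaming, there are finitely many reduced trees with a given number of free edges.

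Let $g\in J(k)$, and let $l_1,\dots,l_k$ be new constants. Then $g(l_1,\dots,l_k)$ is a combination of elements $c\,\eta(f')$ with $f'\in F'$. We may suppose that $c$ is a tree or $1$, that each $\eta(\omega)$ is a symmetrised tree, and that each $l_j$ occurs exactly once in these trees altogether. Turn the $l_j$ back into free edges and reduce all these trees. This shows that $J(k)$ is spanned by the instances of finitely many of its elements. After symmetrisation the same holds for its $S_k$-invariant part. For $f\in F$, the element $\theta(f)$ depends multilinearly on finitely many values $\theta(\omega)$, so (iii) follows from (i).
\end{proof}

By (i), a prime ideal $P$ is characterised among proper ideals by the following property:
\begin{equation}\label{star}
\text{if $f\notin P$ and $J\not\subseteq P$, then $\theta(f)\notin P$ for some $\theta$ taking values in $J$.}
\end{equation}

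\begin{lem}\label{nzd}
Let $P$ be prime. Let $g\in\Op(k)$ and $s_1,\dots,s_k\in\PL$ be nonzero modulo $P$ and involve pairwise disjoint sets of symbols. If $z_1,\dots,z_k$ are new distinct unary symbols, then $g(z_1s_1,\dots,z_ks_k)\not\equiv0$.
\end{lem}
\begin{proof}
We first note that $cJ\not\subseteq P$ for any context $c\not\equiv0$ and any ideal $J\not\subseteq P$. Indeed, \eqref{star} gives $\theta(c)\theta(l)\notin P$ with $\theta(l)\in J$. This element is an instance of $cs'$, where $s'\in J$ is a copy of $\theta(l)$ in new symbols.

Now let $k=1$ and $g=c$. The ideal $C\cdot\PL$ is not contained in $P$, hence $c\,C\cdot\PL\not\subseteq P$ and $cz_1\not\equiv0$. Taking next $J=\langle s_1\rangle$, we find $cz_1c'\theta(s_1)\notin P$ for some $c'\in C^+$ and some $\theta$. This is an instance of $cz_1s_1$. For general $k$, fill the free edges of $g$ with new constants and replace these one at a time.
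\end{proof}

\subsection{Reminder on associative identities}\label{par:kemer}
Let $R\subset C^+$ be the free unital associative algebra on the unary symbols, and $R_+=R\cap C$. For every ideal $I$, the space
\[\Gamma(I)=R_+\cap I(1)\]
is a T-ideal of $R_+$. A T-ideal $\Gamma$ of $R_+$ is \textsl{verbally prime} if it contains a product of two T-ideals only when it contains one of them. We include $0$ and $R_+$ among them. By Lemma \ref{nzd}, $\Gamma(P)$ is verbally prime whenever $P$ is prime.

Let $E$ be the Grassmann algebra on countably many generators. For a superspace $U$, put $G(U)=(E\otimes U)_{\bar0}$. We shall use the following results.
\begin{itemize}
\item[(K1)] Every T-ideal of $R_+$ is finitely generated as a T-ideal \cite{K91}.
\item[(K2)] The verbally prime T-ideals other than $0$ and $R_+$ are the ideals of identities of $M_n(\K)$, $M_{p,q}(E)$ and $M_n(E)$ \cite{K91}. Each of these is $\Id G(B)$ for a simple unital superalgebra $B$.
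\item[(K3)] For each $\Gamma$ in (K2) there is a multilinear polynomial $\zeta\notin\Gamma$ such that $[\zeta,z]\in\Gamma$ for a new variable $z$ \cite{R85,K96}.
\end{itemize}
Since $M_n(\K)$ has no identity of degree less than $2n$, (K2) implies that a nonzero T-ideal lies in only finitely many verbally prime ones.

\section{Two families of prime ideals}\label{sect:primes}
\subsection{Vector fields on a superspace}\label{par:super}
Let $V=\K^{p|q}$. Giving each symbol of arity $k$ a value in $G(\Hom(S^kV,V))$ defines an evaluation $\PL\to G(V)$. The elements killed by all these evaluations form an ideal $P_{p|q}$. For $q=0$ it is the space of relations between elementary differentials in dimension $p$. In particular $P_{1|0}=\ker\Phi$. We call $P_{p|q}$ \textsl{nonlinear} if $S^2V\ne0$, that is, if $p\ge1$ or $q\ge2$.

Let $f$ be multilinear, with symbols $\omega_1,\dots,\omega_n$. Their arities add up to $n-1$. Number their input slots from $1$ to $n-1$, and let $D_i$ be the set of slots of $\omega_i$. Consider a tree of $f$ together with, at each vertex, a bijection between children and slots. These data are encoded by a permutation $\sigma\in S_n$: the symbol $\omega_{\sigma(j)}$ is plugged into slot $j$, and $\omega_{\sigma(n)}$ is the root. Summing over all such data, with the coefficients of $f$, gives an element
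\[\tilde f=\sum_\sigma e_\sigma\sigma\in\K S_n,\]
which is nonzero if $f$ is nonzero.

Let $K_n^{p|q}$ be the kernel of the action of $\K S_n$ on $V^{\otimes n}$. By the hook theorem \cite{BR87}, it is the sum of the blocks indexed by the partitions $\lambda$ with $\lambda_{p+1}>q$. Equivalently, the Schur functor $S_\lambda$ vanishes on $V$ exactly for these $\lambda$. The other partitions are said to lie in the \textsl{$(p|q)$-hook}.

\begin{lem}\label{perm}
A multilinear $f$ lies in $P_{p|q}$ if and only if $\tilde f\in K_n^{p|q}$. A nonzero ideal is contained in only finitely many of the $P_{p|q}$.
\end{lem}
\begin{proof}
It suffices to evaluate each $\omega_i$ at the symmetrisation of a rank one map $\big(\bigotimes_{j\in D_i}\lambda_j\big)\otimes v_i$, and to pair the result with a linear form $\lambda_n$. We obtain $\sum_\sigma\pm e_\sigma\prod_j\lambda_j(v_{\sigma(j)})$, with Koszul signs. This is a general matrix coefficient of $\tilde f$ on $V^{\otimes n}$. The second assertion holds because $K_n^{p|q}=0$ when $p\ge n$ or $q\ge n$.
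\end{proof}

\begin{rmk}\rm
For nonlinear ideals, $P_{p|q}\subseteq P_{p'|q'}$ holds if and only if $p'\le p$ and $q'\le q$. Indeed, an element $e\in\K S_n$ lies in $K_n^{p|q}$ if and only if $\sum e_\sigma g(l_{\sigma(1)},\dots,l_{\sigma(n)})\in P_{p|q}$ for all $g\in\Op(n)$. To see the ``if'' part, take for $g$ a binary tree with distinct unary symbols on all edges, and give rank one values to the topmost ones.
\end{rmk}

\subsection{Affine vector fields}
For a T-ideal $\Gamma\subseteq R_+$, let $L_\Gamma$ be the ideal spanned by the trees having a vertex of arity at least $2$, and by the elements $ul$ with $u\in\Gamma$. It consists of the identities of affine vector fields whose linear parts range over an algebra with identities $\Gamma$. The ideal $L_0$ is generated by the associator $b(l,l')$, so the algebras satisfying it are associative. By homogeneity, a proper ideal $I$ lies in $L_\Gamma$ if and only if $\Gamma(I)\subseteq\Gamma$. If $I$ contains $L_0$, then $I=L_{\Gamma(I)}$.

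\subsection{The classification}
\begin{thm}\label{classification}
The prime ideals of $\PL$ are the zero ideal, the nonlinear ideals $P_{p|q}$, and the ideals $L_\Gamma$ with $\Gamma$ verbally prime. Those contained in $\ker\Phi$ are $0$ and the $P_{p|q}$ with $p\ge1$.
\end{thm}

The last assertion follows from the first and Lemma \ref{perm}, since each of the remaining ideals contains a single tree. We check here that the listed ideals are prime. The converse is proved in Paragraph \ref{par:end}.

\begin{prop}\label{areprime}
The ideals listed in Theorem \ref{classification} are prime.
\end{prop}
\begin{proof}
Let either $P=P_{p|q}$ be nonlinear and $B=\End V$, or $P=L_\Gamma$ with $\Gamma=\Id G(B)$ as in (K2). In the second case, $P$ is the common kernel of the evaluations in which constants take values in $G(B)$, unary symbols act by left multiplications, and all other symbols are zero. In both cases contexts take values in $G(B)$.

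Let $J\not\subseteq P$ and choose a multilinear $g\in J\setminus P$. Some element of $J(1)$ has a nonzero value: take $b(zg,\cdot)$ in the first case, and $zu$ in the second, where $g=ul$. The values of the elements of $J(1)$ form a two-sided ideal of $G(B)$. It contains a nonzero element $\epsilon\otimes\beta$, with $\epsilon$ a Grassmann monomial. As $B$ is simple, it contains $\epsilon'\otimes1$ for some even monomial $\epsilon'$, whose generators may be renamed at will.

Now let $f\notin P$ be multilinear, and fix a nonzero value of $f$. For each symbol $\omega$ of $f$, choose $c_\omega\in J(1)$ in new symbols, with a value $\epsilon_\omega\otimes1$ in new Grassmann generators. The substitution $\omega\mapsto c_\omega\omega$ takes values in $J$ and multiplies the value of $f$ by $\prod\epsilon_\omega$. Hence $P$ is prime.

The only ideal not contained in $L_{R_+}$ is $\PL$, so $L_{R_+}$ is prime. Finally, $0=\bigcap_dP_{d|0}$ and $L_0=\bigcap_nL_{\Id M_n(\K)}$ are intersections of decreasing chains of primes.
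\end{proof}

\section{From a relation between trees to an associative identity}\label{sect:pi}
\subsection{A lemma on tensor powers}
\begin{lem}\label{pure}
Let $R'$ be a free unital associative algebra on infinitely many generators. Let $N\ne0$ be a two-sided ideal of $R'^{\otimes n}$, stable under the diagonal action of all linear substitutions of the generators. Then $N$ contains a tensor $a_1\otimes\dots\otimes a_n$, where the $a_i$ are nonzero forms in pairwise disjoint sets of generators.
\end{lem}
\begin{proof}
The ideal $N$ is graded by the total degree, which settles the case $n=1$. For $n>1$, choose a nonzero element $\sum_{i=1}^mc_i\otimes a_i\in N$, with $c_i\in R'^{\otimes(n-1)}$ and $m$ minimal. The $c_i$ are linearly independent. For a new generator $z$, the element
\[\sum_{i\ge2}c_i\otimes(a_1za_i-a_iza_1)\]
lies in $N$ and is shorter, so it vanishes. Then $a_1za_i=a_iza_1$, which forces $a_i\in\K a_1$. Thus $m=1$. Passing to the top degree, we get $c\otimes a\in N\setminus\{0\}$, where $a$ is a form of some degree $s$.

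Let $x$ be the list of generators occurring here, and $y$ a new copy of it. Write
\[c(x+ty)=\sum_{i=0}^rc^{(i)}t^i,\hskip 10mm a(x+ty)=\sum_{j=0}^sa^{(j)}t^j,\]
so that $c^{(0)}=c(x)$ and $a^{(s)}=a(y)$. The coefficient of $t^{i+s}$ gives $\sum_{j\ge0}c^{(i+j)}\otimes a^{(s-j)}\in N$. Multiply this on the right by $1\otimes a(y)^{r-i}$. By descending induction on $i$ we obtain $c^{(i)}\otimes a(y)^{r-i+1}\in N$. In particular $c(x)\otimes a(y)^{r+1}\in N$. It remains to apply the induction hypothesis to the ideal of those tensors $c'$, in the generators other than $y$, for which $c'\otimes a(y)^{r+1}\in N$.
\end{proof}

\subsection{Isolating one tree}\label{par:isolate}
Let $f\ne0$ be multilinear, with the notation of Paragraph \ref{par:super}. Choose a new unary symbol $y_j$ for each slot $j$. Replace $\omega_i$ by the sum of the operations $\omega_i(y_{j_1}\cdot,\dots,y_{j_k}\cdot)$ over all orderings $j_1,\dots,j_k$ of $D_i$. This turns $f$ into its \textsl{slotted form} $\sum e_\sigma t_\sigma$. Here the $t_\sigma$ are distinct trees, and $\omega_{\sigma(j)}$ sits just above $y_j$ in $t_\sigma$.

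\begin{prop}\label{isolate}
Let $P$ be prime, with $\Gamma(P)\ne R_+$ and $\omega_i\not\equiv0$ for all $i$. If $P$ contains a nontrivial linear combination of the trees $t_\sigma$, then $\Gamma(P)\ne0$. If it contains one with only two terms, then $[z,z']\in\Gamma(P)$.
\end{prop}
\begin{proof}
Let $R'$ be generated by the unary symbols not used so far. For $\tau=a_1\otimes\dots\otimes a_n\in R'^{\otimes n}$, let $\tau\cdot t_\sigma$ be the result of inserting $a_i$ just below $\omega_i$ for every $i$, and extend linearly in $\tau$. Fix a tree $t_\rho$ occurring in the given combination, and put
\[N=\{\tau\in R'^{\otimes n}:\ \tau\cdot t_\rho\in P\}.\]
This is a right ideal, thanks to the substitutions $\omega_i\mapsto a\omega_i$. It is a left ideal, thanks to the substitutions $y_j\mapsto y_ja$ and to contexts applied at the root. It is also stable under linear substitutions of the generators of $R'$.

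We claim that $N\ne0$. Fix a generator $z$ of $R'$, and let $u_i$ denote $z$ placed in the $i$-th tensor factor. For each other permutation $\sigma$ in the combination, choose $j<n$ with $\sigma(j)\ne\rho(j)$. Consider the difference of the two linear maps induced by
\[\omega_{\sigma(j)}\mapsto z\,\omega_{\sigma(j)}\hskip 8mm\text{and}\hskip 8mm y_j\mapsto y_jz.\]
It preserves $P$, and it acts on $\K[u_1,\dots,u_n]\cdot t_\pi$ as multiplication by $u_{\sigma(j)}-u_{\pi(j)}$. This factor is zero for $\pi=\sigma$ and nonzero for $\pi=\rho$. Applying all these operators to the combination, we find in $N$ a nonzero product of differences $u_i-u_{i'}$.

By Lemma \ref{pure}, $N$ contains a tensor $a_1\otimes\dots\otimes a_n$ of nonzero forms in disjoint symbols. Suppose that no $a_i$ lies in $\Gamma(P)$, and let $z_1,\dots,z_n$ be new unary symbols. Starting from the leaves and applying Lemma \ref{nzd} at each vertex, we get
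\[(a_1z_1\otimes\dots\otimes a_nz_n)\cdot t_\rho\not\equiv0.\]
Factors $a_i$ of degree zero cause no difficulty, since $z_is\not\equiv0$ follows from $z'z_is\not\equiv0$. This contradicts the definition of $N$, so some $a_i$ lies in $\Gamma(P)$.

If the combination has two terms, then $N$ contains some $u_i-u_{i'}$ with $i\ne i'$. Taking the commutator with $z'$ in the $i$-th factor gives the tensor with $a_i=[z,z']$ and all other factors equal to $1$. The same argument yields $[z,z']\in\Gamma(P)$.
\end{proof}

\begin{rmk}\label{binary}\rm
Every nonzero ideal contains a nonzero multilinear element in which all arities are at most $2$. Indeed, start from any nonzero multilinear element, and replace each symbol of higher arity by a symmetrised binary tree on new symbols. No cancellation occurs, because contracting these binary trees recovers the original tree.
\end{rmk}

\section{Scalars, linear forms and the classification}\label{sect:scalars}
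In Paragraphs \ref{par:forms} to \ref{par:dual}, $P$ is a nonzero prime ideal with $b\not\equiv0$. Then $z\not\equiv0$, as the context $b(l,\cdot)$ is an instance of $z$. By Remark \ref{binary} and Proposition \ref{isolate}, the verbally prime T-ideal $\Gamma(P)$ differs from $0$ and $R_+$.

\subsection{Linear forms}\label{par:forms}
Take a central polynomial $\zeta(z_1,\dots,z_m)$ for $\Gamma(P)$, as in (K3). Apply \eqref{star} to $\zeta l$ and to $J=L_0$. We find that $\zeta(c,z_2,\dots,z_m)\not\equiv0$ for some tree $c$ with one free edge and with a vertex of arity at least $2$. We may give $c$ new distinct symbols. It contains at least one constant. Replace one such constant by $z_0s$, where $z_0$ is a new unary symbol. The resulting context $\phi(s)$ depends linearly on $s\in\PL$, and it has two properties:
\begin{align}
&[\phi(l),z]\,l'\in P,\label{central}\\
&\phi(s)\not\equiv0\text{ if $s\not\equiv0$ has no symbol in common with $\phi$}.\label{faithful}
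\end{align}
The first holds because $\zeta$ is central, and the second by Lemma \ref{nzd}.

We call \textsl{scalars} the elements of the unital algebra generated by the instances of $\phi(l)$. Modulo any ideal containing the element \eqref{central}, a scalar $\xi$ commutes with all contexts. It can thus be moved from any edge of a tree to any other:
\[g(s_1,\dots,\xi s_i,\dots,s_k)\equiv\xi\,g(s_1,\dots,s_k).\]
In this way $\phi$ behaves like a linear form. By Lemma \ref{nzd}, if $\xi$ and $s$ are nonzero modulo $P$ and have no common symbol, then $\xi zs\equiv z\xi s$ is nonzero, and hence
\begin{equation}\label{cancel}
\xi s\notin P.
\end{equation}

Let $\phi_1,\phi_2,\dots$ be copies of $\phi$ in disjoint symbols, and $l_1,l_2,\dots$ new constants. For $e=\sum e_\sigma\sigma\in\K S_n$, put
\[w_e=\sum_\sigma e_\sigma\,\phi_1(l_{\sigma(1)})\cdots\phi_{n-1}(l_{\sigma(n-1)})\,l_{\sigma(n)},\hskip 10mm
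h_e=\sum_\sigma e_\sigma\prod_{j=1}^n\phi_j(l_{\sigma(j)}).\]
Modulo any ideal containing \eqref{central} we have $h_e\equiv\phi_n(w_e)$. Moreover, for multilinear $f$, the \textsl{rank one substitution}
\begin{equation}\label{rankone}
\omega_i\longmapsto\Big[(s_1,\dots,s_k)\mapsto\sum\phi_{j_1}(s_1)\cdots\phi_{j_k}(s_k)\,l_i\Big],
\end{equation}
where the sum runs over the orderings of $D_i$, sends $f$ to an element congruent to $w_{\tilde f}$. To see this, move all the scalars to the root.

\subsection{The superdimension}
By \eqref{faithful}, the conditions $w_e\in P$ and $h_e\in P(1)$ are equivalent. Let $K_n\subseteq\K S_n$ be the set of those $e$ which satisfy them. By \eqref{rankone},
\begin{equation}\label{oneway}
f\in P\ \Longrightarrow\ \tilde f\in K_n
\end{equation}
for every multilinear $f$ with $n$ vertices.

\begin{lem}\label{hook}
There is a pair $(p|q)\ne(0|0)$ such that $K_n=K_n^{p|q}$ for all $n$.
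\end{lem}
\begin{proof}
Renaming the $l_i$ and the $\phi_j$ shows that $K_n$ is a two-sided ideal, and clearly $K_n\otimes1\subseteq K_{n+1}$. By \eqref{cancel}, if $e\notin K_n$ and $e'\notin K_m$, then $e\otimes e'\notin K_{n+m}$. Let $Y$ be the set of partitions whose block is not contained in the corresponding $K_n$. Then $Y$ is closed under taking subpartitions. If $\lambda,\mu\in Y$, then some constituent of their Littlewood--Richardson product is in $Y$. Also $(1)\in Y$ by \eqref{faithful}, and $Y$ omits some partition by \eqref{oneway}, since $P\ne0$.

Let $p$ be the number of rows, and $q$ the number of columns, whose length is unbounded on $Y$. Both are finite, because $Y$ omits a partition. For every $N$, the set $Y$ contains the rectangles $(N^p)$ and $(q^N)$, and hence a partition containing both. So $Y$ contains the whole $(p|q)$-hook. As row $p+1$ and column $q+1$ are bounded, the number of boxes outside the hook is bounded on $Y$.

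Suppose that some $\lambda\in Y$ is not in the hook. For every $N$ there is a $\nu\in Y$ occurring in the product of $N$ copies of $\lambda$. Put $V=\K^{p|q}$, and let $U$ be an even space of large dimension. Since $S_\lambda V=0$, all components of $S_\lambda(V\oplus U)^{\otimes N}$ have degree at least $N$ in $U$. The same is then true of $S_\nu(V\oplus U)$. But this space contains $S_\alpha V\otimes S_{\nu/\alpha}U\ne0$, where $\alpha$ is the part of $\nu$ inside the hook. Thus $\nu$ has at least $N$ boxes outside the hook, a contradiction for large $N$.
\end{proof}

\subsection{A dual basis}\label{par:dual}
Put $n_0=(p+1)(q+1)$. Then $K_{n_0-1}=0$, and $K_{n_0}$ is the block of the rectangle with $p+1$ rows and $q+1$ columns. Let $\varepsilon$ be the central idempotent of this block, and let $\varepsilon'\in\K S_{n_0-1}$ be the sum of those of its terms which fix $n_0$. The identity permutation occurs in $\varepsilon$, so $\varepsilon'\ne0$. The scalar
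\[h:=h_{\varepsilon'}\]
is therefore nonzero modulo $P$. It plays the role of a determinant.

\begin{prop}\label{key}
Let $I$ be an ideal containing the element \eqref{central} and the elements $w_e$ for $e\in K_{n_0}$. Let $f\in P_{p|q}$ be multilinear with $n$ vertices, and let $h_1,\dots,h_{n-1}$ be copies of $h$ in new disjoint symbols. Then $h_1\cdots h_{n-1}f\in I$.
\end{prop}
\begin{proof}
We compute modulo $I$. First, $w_e\equiv0$ for all $e\in K_n$ and all $n$. Indeed, by the branching rule, $K_n$ is spanned by the elements $e=\alpha(e_0\otimes1)\beta$ with $\alpha,\beta\in S_n$ and $e_0\in K_{n_0}$. If slot $n$ is among the $n_0$ slots on which $e_0$ acts, then $w_e$ is congruent to a scalar times an instance of $w_{e_1}$, for some $e_1\in K_{n_0}$. Otherwise $w_e$ has as a factor an instance of $h_{e_0}\equiv\phi_{n_0}(w_{e_0})\equiv0$.

In the relation $w_\varepsilon\equiv0$, replace $l_{n_0}$ by any $s\in\PL$ and separate the permutations fixing $n_0$. This gives a finite expansion
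\begin{equation}\label{cramer}
h\,s\equiv\sum_r\psi_r(s)\,m_r,
\end{equation}
where the $\psi_r$ are among the $\phi_j$, and the $m_r\in\PL$ do not depend on $s$. The remaining scalars have been absorbed into the $m_r$.

Assign the copy $h_j$ to slot $j$. If $D_i=\{j_1,\dots,j_k\}$, then \eqref{cramer} yields
\[h_{j_1}\cdots h_{j_k}\,\omega_i(s_1,\dots,s_k)\equiv\omega_i(h_{j_1}s_1,\dots,h_{j_k}s_k)\equiv\sum\psi^{(1)}(s_1)\cdots\psi^{(k)}(s_k)\,m,\]
a finite sum in which the $\psi^{(j)}$ are copies of $\phi$ and $m\in\PL$. The left-hand side is symmetric in $s_1,\dots,s_k$, so we may symmetrise the right-hand side. The operation $h_{j_1}\cdots h_{j_k}\omega_i$ is thus congruent to a combination of instances of the operation \eqref{rankone}. Since $f$ is multilinear, $h_1\cdots h_{n-1}f$ is congruent to a combination of instances of $w_{\tilde f}$. Finally $\tilde f\in K_n$ by Lemmas \ref{perm} and \ref{hook}, so $w_{\tilde f}\equiv0$.
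\end{proof}

\subsection{Proof of Theorem \ref{classification}}\label{par:end}
In view of Proposition \ref{areprime}, it remains to identify a nonzero prime $P$. If $b\equiv0$, then $P$ contains $L_0$. Hence $P=L_{\Gamma(P)}$, and $\Gamma(P)$ is verbally prime.

If $b\not\equiv0$, let $(p|q)$ be given by Lemma \ref{hook}. Then $P\subseteq P_{p|q}$ by \eqref{oneway} and Lemma \ref{perm}. Conversely, let $f\in P_{p|q}$ be multilinear. Proposition \ref{key} with $I=P$ gives $h_1\cdots h_{n-1}f\in P$, and repeated use of \eqref{cancel} gives $f\in P$. So $P=P_{p|q}$, and this ideal is nonlinear because $b\not\equiv0$.\qed

\section{The radical}\label{sect:radical}
\subsection{The structure theorem}
Every proper ideal $I$ lies in the prime $L_{R_+}$. We denote by $\sqrt I$ the intersection of the primes containing $I$. It contains every ideal that is solvable modulo $I$.

\begin{thm}\label{structure}
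For every proper ideal $I$, the radical $\sqrt I$ is the intersection of finitely many primes, and it is solvable modulo $I$.
\end{thm}
\begin{proof}
We may assume $I\ne0$. By Lemma \ref{perm}, only finitely many nonlinear primes contain $I$. If $\Gamma(I)=0$, then $I\subseteq L_0$, and $L_0$ lies in every $L_\Gamma$. If $\Gamma(I)\ne0$, then only finitely many primes contain $I$ at all, by Paragraph \ref{par:kemer}. In both cases $\sqrt I=P_1\cap\dots\cap P_r$ for some nonzero primes $P_i$. We prove solvability in three steps.\\

\noindent\textsl{Step 1. Every finitely generated ideal $J\subseteq\sqrt I$ is solvable modulo $I$.} Suppose not. All the $J^{[m]}$ are finitely generated, by Lemma \ref{product}(iii). By Zorn's lemma there is an ideal $P\supseteq I$ which is maximal among those containing no $J^{[m]}$. If $I_1,I_2\not\subseteq P$, then some $J^{[m]}$ lies in both $P+I_1$ and $P+I_2$. Lemma \ref{product}(ii) gives $J^{[m+1]}\subseteq P+I_1\bullet I_2$, so $I_1\bullet I_2\not\subseteq P$. Hence $P$ is a prime containing $I$ but not $J$, a contradiction.\\

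Call a prime $P$ \textsl{good} if it is solvable modulo some finitely generated ideal $P'\subseteq P$.\\

\noindent\textsl{Step 2. If $P_1,\dots,P_r$ are good, then $\sqrt I$ is solvable modulo $I$.} The ideal
\[J=P_1'\bullet(P_2'\bullet(\cdots\bullet P_r'))\]
is finitely generated and lies in $\sqrt I$. Choose $m$ such that $(\sqrt I)^{[m]}\subseteq P_i'$ for all $i$. Then $(\sqrt I)^{[m+r]}\subseteq J$, and Step 1 applies.\\

\noindent\textsl{Step 3. Every nonzero prime is good.} The ideals $L_\Gamma$ are finitely generated by (K1). Let $P$ be a nonlinear prime. As $\Gamma(P)\ne0$, finitely many primes contain $P$, and we argue by induction on their number. We use the notation of Section \ref{sect:scalars}.

Let $P'\subseteq P$ be generated by the element \eqref{central}, by the $w_e$ for $e$ in a basis of $K_{n_0}$, and by $ul$ for one nonzero $u\in\Gamma(P)$. Only finitely many primes contain $P'$. After adding finitely many elements of $P$ to the generators, we may suppose that all of them contain $P$. Put
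\[H=\langle h\,h'\,l\rangle,\]
where $h'$ is a copy of $h$ in new symbols. By \eqref{cancel}, $H\not\subseteq P$. Every prime containing $P'+H$ thus contains $P$ strictly, and is good by induction. Step 2 gives $P^{[m]}\subseteq P'+H$ for some $m$. Consequently
\[P^{[m+1]}\subseteq P\bullet(P'+H)\subseteq P'+P\bullet H,\]
and it remains to prove that $P\bullet H\subseteq P'$.

Let $f\in P$ be multilinear, with symbols $\omega_1,\dots,\omega_n$ of arities $k_1,\dots,k_n$. Let $\theta$ take values in $H$. We compute modulo $P'$, and we claim that $\theta(\omega_i)$ is congruent to a combination of terms $\xi g$, where $g\in\Op(k_i)$ is symmetric and $\xi$ is a product of $\max(2-k_i,0)$ instances of $h$.

For $k_i\ge2$ there is nothing to prove. For $k_i=0$, the element $\theta(\omega_i)$ is a combination of terms $c\,\eta(h)\eta(h')\eta(l)$, and we move both scalars to the root. For $k_i=1$, the same description applies to $\theta(\omega_i)l_0$, where $l_0$ is a new constant. Taking the part of degree one in $l_0$, we may suppose that $l_0$ occurs in only one of the four factors. At least one of $\eta(h)$ and $\eta(h')$ is then free of $l_0$, and we move it to the root. This proves the claim.

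Since $\sum_i(2-k_i)=n+1$, the element $\theta(f)$ is congruent to a combination of terms $\xi\,\eta(f)$, where $\xi$ is a product of at least $n-1$ instances of $h$. All these terms lie in $P'$ by Proposition \ref{key}. Thus $P$ is good, which completes the proof.
\end{proof}

\subsection{Application to vector fields}
\begin{cor}\label{cascade}
Let $I$ be a nonzero ideal. There are integers $d$ and $N$ such that every pre-Lie algebra $\g$ satisfying the identities in $I$ has a series
\[\g=\g_0\supseteq\g_1\supseteq\dots\supseteq\g_N=0\]
with the following properties. Each term is a two-sided ideal of the previous one, and each quotient is associative or satisfies the identities in $P_{d|d}$.

Such a series exists in particular for every graded pre-Lie subalgebra $\g\subseteq\bigoplus_k\Hom(S^kU,U)$ of polynomial vector fields on a vector space $U$, provided that $\g$ contains the constant fields and satisfies a nontrivial identity.
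\end{cor}
\begin{proof}
Write $J[\g]$ for the two-sided ideal of $\g$ formed by the values of the elements of an ideal $J$. An endomorphism which sends every letter into $J'$ is a substitution taking values in $J'$. Hence $J[J'[\g]]\subseteq(J\bullet J')[\g]$.

We may assume that $I$ is proper. For $d$ large, every prime containing $I$ contains $Q=P_{d|d}\cap L_0$. By Theorem \ref{structure}, $Q^{[m]}\subseteq I$ for some $m$. Put $\g_{2j+1}=P_{d|d}[\g_{2j}]$ and $\g_{2j+2}=L_0[\g_{2j+1}]$, so that $\g_{2j+2}\subseteq Q[\g_{2j}]$. By induction on $m$, applying $Q[\,\cdot\,]$ to $\g$ a total of $2^m$ times leads into $Q^{[m]}[\g]=0$. So $N=2^{m+1}$ will do.

For the last assertion we show that the T-ideal of identities of $\g$ is homogeneous. Let $f$ be an identity in which each of the letters $a_1,\dots,a_n$ occurs once. Let $f'$ be its component in which $a_i$ has $k_i$ children for all $i$. Evaluate $f'$ at the origin on vector fields of $\g$ of given degrees. If these degrees are $k_1,\dots,k_n$, the value equals that of $f$. For any other degrees it is zero. So $f'$ always vanishes at the origin. As $\g$ contains the constant fields, it is stable under translations, and $f'$ vanishes everywhere.
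\end{proof}

\section{Combinatorial index sets}\label{sect:index}
\subsection{Identifying trees}
By formula (\,$\jmath(\mathbf x^{\mathbf k})=\mathbf k!\sum_{\Phi(t)=\mathbf x^{\mathbf k}}t/\sigma(t)$\,) of \cite{ZGM}, where $\sigma(t)$ is the symmetry factor, the generators of $\mathcal H_{\mathrm{LOT}}$ are weighted sums over the classes of an equivalence relation on trees. We now determine, up to solvable ideals, all the equivalence relations that can be used in this way.

\begin{thm}\label{congruence}
Let $\sim$ be an equivalence relation on $A$-decorated rooted trees, different from equality. Suppose that the span $I$ of the differences $t-t'$ with $t\sim t'$ is a T-ideal. Then equivalent trees have the same multi-index, so that $I$ is homogeneous, and
\[\sqrt I=\ker\Phi\hskip 8mm\text{or}\hskip 8mm\sqrt I=\ker\Phi\cap L_0.\]
In either case $\sqrt I$ is solvable modulo $I$. If $I$ is prime, then $\sim$ is the relation $\Phi(t)=\Phi(t')$.
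\end{thm}
\begin{proof}
The sum of the coefficients vanishes on $I$. Consider an endomorphism $a\mapsto\sum_m\gamma_{a,m}s_m$, where $s_m$ is a tree with $m$ vertices. The sum of the coefficients of the image of a tree $t$ is the value of the monomial $\Phi(t)$ at
\[x^a_{k-1}=\sum_m\gamma_{a,m}m^k.\]
By Vandermonde's determinant, finitely many of these values can be prescribed arbitrarily. Hence $t\sim t'$ implies $\Phi(t)=\Phi(t')$, and $I$ is a homogeneous T-ideal contained in $\ker\Phi$.

By Remark \ref{binary}, $I$ contains a nonzero slotted form $\sum e_\sigma t_\sigma$ with all arities at most $2$. Its coefficients add up to zero on each class of $\sim$. So two distinct trees $t_\sigma$ are equivalent, and their difference lies in $I$. By Proposition \ref{isolate}, every nonlinear prime $P_{p|q}\supseteq I$ satisfies $[z,z']\in\Gamma(P_{p|q})$. This forces $p+q=1$, that is, $P_{p|q}=\ker\Phi$.

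If $\Gamma(I)=0$, then $I\subseteq L_0$, and Theorem \ref{classification} gives $\sqrt I=\ker\Phi\cap L_0$. If $\Gamma(I)\ne0$, we run the same argument starting from a relation between ladders. Every prime $L_\Gamma\supseteq I$ then satisfies $[z,z']\in\Gamma$, and so contains $\ker\Phi$. Thus $\sqrt I=\ker\Phi$. Solvability is given by Theorem \ref{structure}. Finally, $\ker\Phi\cap L_0$ is not prime, because neither of these two ideals contains the other.
\end{proof}

Both cases occur. The ideal $\ker\Phi\cap L_0$ corresponds to identifying trees with the same multi-index unless they are ladders.

\subsection{Arbitrary index sets}
One might hope for index sets that are not made of classes of trees. Say that an ideal $I$ \textsl{admits an index set} if the following holds for every multi-index $M$ without repeated letters: the span of $\Phi^{-1}(M)$ modulo $I$ has a basis which is permuted by the permutations of letters fixing $M$.

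\begin{prop}
Exactly five prime ideals admit an index set. They are $0$, $\ker\Phi$, $L_0$, $L_{\Id\K}$ and $L_{R_+}$. They correspond respectively to rooted trees, multi-indices, words, multi-indices of ladders, and single vertices.
\end{prop}
\begin{proof}
These five quotients have the indicated bases. By Theorem \ref{classification}, any other prime $P$ has $\Gamma(P)=\Id G(B)$ with $G(B)$ noncommutative. Suppose that $P$ admits an index set. Taking for $M$ the multi-index of a ladder, we see that the multilinear part $W_m$ of degree $m$ of $R_+/\Gamma(P)$ is a permutation module for $S_m$. Its space of invariants has dimension one, so $W_m\cong\K[S_m/T_m]$ for a subgroup $T_m$.

If $G(B)=E$, then $\dim W_3=4$ \cite{KR73}, which does not divide $6$. In all other cases $G(B)$ contains a copy of the upper triangular $2\times2$ matrices. The monomials $z^iz'z^{m-1-i}$, for $0\le i<m$, are then linearly independent modulo $\Gamma(P)$. The $S_{m-1}$-invariants of $W_m$ therefore have dimension $m$. This dimension is also the number of orbits of $T_m$ on $\{1,\dots,m\}$. So $T_m$ is trivial for all $m$, which contradicts $\Gamma(P)\ne0$.
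\end{proof}

\end{document}
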